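\documentclass[aps,prl,reprint,amsmath,amssymb,floatfix]{revtex4-1}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\dV}{\delta V}

\begin{document}
\title{Sharp Mass Bounds and Born-Oppenheimer Shapes\\ from the Portraits of Charmoniumlike States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive what the charm quark density-density correlations, or portraits, of $\eta_{c1}(1^{-+})$ and $h_{c0}(0^{+-})$ imply for the hybrid spectrum and for the Born-Oppenheimer (BO) picture. Three sharp inequalities bound the $0^{+-}$, $2^{+-}$ and first excited $1^{-+}$ masses by moments of the portraits. They hold in nonrelativistic QCD through order $1/m^2$ and require no potential, adiabatic approximation or spin symmetry. With published lattice inputs they place the first excited $1^{-+}$ state at most $0.6(2)$ GeV above $\eta_{c1}$, whereas 1.27 GeV was proposed along with the portraits. We also prove that, for confining hybrid potentials of arbitrary shape with $V_\Sigma\ge V_\Pi$, the coupled-channel BO portrait of $\eta_{c1}$ is nonzero at the origin and has an RMS axis ratio below $2/\sqrt3$. A nearly round, filled portrait is thus a prediction of the BO picture, and it determines both potentials. For $\chi_{c0}$, $\chi_{c1}$, $h_c$ and $\chi_{c2}$ we obtain the leading-order ratios $3:2:1:0$ at the origin, close to the lattice values.
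\end{abstract}
\maketitle

\paragraph{Introduction---}
Because gluons carry color, QCD allows mesons in which the gluon field is excited. Lattice QCD finds such hybrids in the charmonium spectrum, the lightest being a multiplet with $J^{PC}=1^{--}$ and $(0,1,2)^{-+}$ near 4.3 GeV~\cite{HadSpec}. They have long been described in the Born-Oppenheimer (BO) approximation, where the heavy pair moves in a static energy of the excited flux tube~\cite{Juge99,Braaten}. The modern form of this description couples the two lowest hybrid potentials, $\Pi_u$ and $\Sigma_u^-$~\cite{Berwein,Oncala} (see Ref.~\cite{Brambilla26} for recent developments). Numerical solutions with fitted potentials give a lowest multiplet that mixes $S$ and $D$ waves, and a second $1^{-+}$ state a little over 0.3 GeV above it~\cite{Oncala}. Direct lattice results for this gap disagree: the two states are close in mass in Ref.~\cite{Ehmann} and 1.2--1.4 GeV apart in Ref.~\cite{Ma}. This calls for a constraint that does not rely on a model of the gluonic degrees of freedom.

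A gauge invariant view of a meson is given by the correlation $C_H(\vec r)$ of its quark and antiquark charge densities~\cite{Barad,Wilcox}. Liu, Jiang, Chen, Shi and Sun computed these portraits for the $1S$ and $1P$ charmonia and for $\eta_{c1}(1^{-+})$ and $h_{c0}(0^{+-})$~\cite{Portraits}. They explained the nonzero $1P$ densities at $r=0$ qualitatively by the one-body Dirac equation. They found $\eta_{c1}$ to be round and filled at the center, and estimated its first excitation energy to be 1.27 GeV in a constituent gluon model. On these two grounds they argued against the BO picture.

In this Letter we make the $1P$ argument quantitative, characterize the BO portraits for general potentials, and turn the portraits into sharp bounds on the exotic spectrum. We find that neither ground counts against the coupled-channel BO picture. The work is analytic, and all lattice numbers are taken from the literature.

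\paragraph{Formalism---}
We use the sector of nonrelativistic QCD (NRQCD)~\cite{Caswell,BBL} with one charm quark and one antiquark of mass $m$, at zero total momentum. Annihilation is neglected, as in Ref.~\cite{Portraits}, while gluons and light quarks remain dynamical. The separation $\hat{\vec r}=\vec x_1-\vec x_2$ is gauge invariant and odd under both $P$ and $C$. Up to $\mathcal O(1/m^2)$ terms discussed below, the normalized portrait is $C_H(\vec r)=\langle H|\delta^3(\hat{\vec r}-\vec r)|H\rangle$. Through order $1/m^2$ the Hamiltonian has the form
\begin{equation}\label{eq:H}
\Ham=\frac{\vec\pi_1^{\,2}+\vec\pi_2^{\,2}}{2m}+\Ham',
\end{equation}
where $\vec\pi_i$ are the covariant momenta and $\Ham'$ is at most linear in them. The term $\Ham'$ contains the energy of the light fields and the chromomagnetic, Darwin, spin-orbit and contact interactions. We assume that the lowest $1^{-+}$ and $0^{+-}$ levels are normalizable states of finite radius. This neglects their strong decays, as does the identification of the lattice portraits with single hadrons.

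For a spin-one state with $J_z=0$, rotations and parity leave only two radial functions (see Supplemental Material S1),
\begin{equation}\label{eq:portrait}
C_H(\vec r)=\rho(r)\left[1+a(r)P_2(\cos\theta)\right].
\end{equation}
In particular, the azimuthal modulation reported for $\chi_{c1}$~\cite{Portraits} cannot survive in the continuum and infinite-volume limit. For $\eta_{c1}$ we define
\begin{equation}
\langle X\rangle=\int d^3r\,\rho X,\quad R_1^2=\langle r^2\rangle,\quad \bar a=\frac{\langle r^2a\rangle}{R_1^2},
\end{equation}
and we denote the root-mean-square (RMS) radius of $h_{c0}$ by $R_0$.

\paragraph{Portraits of $1P$ charmonia---}
The Pauli wave function of a $P$ state vanishes at $r=0$, but the lower Dirac components of the quark and the antiquark do not. At leading order in $1/m$ and $\alpha_s$ they give (see S1)
\begin{equation}\label{eq:origin}
C_H(0)=\frac{3|R'(0)|^2}{8\pi m^2}\left(1-\langle\vec L\cdot\vec S\rangle\right)+B_8 ,
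\end{equation}
where $R(r)$ is the radial wave function and the origin is understood at a resolution of order $1/m$. The constant $B_8$ comes from the color-octet $S$-wave Fock component, and is common to the four states by spin symmetry~\cite{BBL}.

The small lattice value for $\chi_{c2}$ indicates that $B_8$ is small at the lattice cutoff. The remaining ratios are then free of parameters and agree with the data within 20\% (Table~\ref{tab:origin}). For any $B_8$, Eq.~(\ref{eq:origin}) also equates the spin average of the three $\chi_{cJ}$ values to the $h_c$ value. The data give 0.0263 and 0.0277. The $h_c$ value, which Ref.~\cite{Portraits} ascribes to the upper components, arises here from the lower ones.

\begin{table}[t]
\caption{Values of the $1P$ portraits at the origin. The prediction is Eq.~(\ref{eq:origin}) with $B_8=0$.}
\label{tab:origin}
\begin{ruledtabular}
\begin{tabular}{lcccc}
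 & $\chi_{c0}$ & $\chi_{c1}$ & $h_c$ & $\chi_{c2}$\\ \hline
Lattice~\cite{Portraits} & 0.0891 & 0.0464 & 0.0277 & 0.00176\\
Lattice ratio to $h_c$ & 3.22 & 1.68 & 1 & 0.06\\
Predicted ratio & 3 & 2 & 1 & 0
\end{tabular}
\end{ruledtabular}
\end{table}

\paragraph{$1^{-+}$ and $0^{+-}$ charmoniumlike states---}
In the limit of heavy quark spin symmetry, $\eta_{c1}$ is a quark spin triplet coupled to one unit of angular momentum. Let $f^2/3$ and $2g^2/3$ be the probability densities at separation $r$ for the light fields to carry angular momentum 0 and $\pm1$ about the $c\bar c$ axis. Then, with no adiabatic approximation (see S1),
\begin{equation}\label{eq:fg}
f^2=\rho\,(1-2a),\qquad g^2=\rho\,(1+a).
\end{equation}
Hence the portrait measures the local $\Pi$ fraction, $\frac23[1+a(r)]$. A round portrait means that two thirds of the state is of $\Pi$ type.

At leading order in the BO expansion, $f$ and $g$ are the $\Sigma_u^-$ and $\Pi_u$ amplitudes. They form the lowest solution of~\cite{Berwein,Oncala}
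\begin{align}
\nabla^2f&=\frac{4(f-g)}{r^2}+m(V_\Sigma-E)f,\nonumber\\
\nabla^2g&=\frac{2(g-f)}{r^2}+m(V_\Pi-E)g. \label{eq:BO}
\end{align}
It is known from these references that the two channels combine into $S$ and $D$ waves. We now determine the shape of the portrait without choosing the potentials.

Let $V_\Pi$ and $V_\Sigma$ be continuous for $r>0$. Let $V_\Pi$ be bounded below, $\mathcal O(1/r)$ at the origin, and divergent at infinity. Let $\dV=V_\Sigma-V_\Pi$ be bounded, non-negative and not identically zero. The static energies of lattice gauge theory have this form~\cite{Juge03,Schlosser}. The following statements are proved in S2.
\begin{itemize}
\item \emph{The center is filled.} One has $\rho(0)>0$ and $a(0)=0$, even with the repulsive octet Coulomb force.
\item \emph{The shape is prolate and nearly round.} For every $r>0$ one has $0<a(r)<1/2$. The second moments along and across the polarization axis therefore obey
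\begin{equation}\label{eq:axis}
1<\sqrt{\frac{\overline{z^2}}{\overline{x^2}}}=\sqrt{\frac{5+2\bar a}{5-\bar a}}<\frac{2}{\sqrt3}\approx1.155 .
\end{equation}
Neither end of this interval can be improved.
\item \emph{The deformation grows outward, and $h_{c0}$ is larger.} If in addition $r^2\dV$ is nondecreasing, then $a(r)$ is nondecreasing, $C_{h_{c0}}/\rho$ is strictly increasing, and $R_0>R_1$. The condition agrees with the expected limits $\dV\propto r^2$ at short and $\dV\to2\pi/r$ at long distance.
\item \emph{One portrait gives both potentials.} With $f$ and $g$ the positive roots of Eq.~(\ref{eq:fg}), Eq.~(\ref{eq:BO}) fixes $V_\Sigma-E$ and $V_\Pi-E$ at every $r$. In particular,
\begin{equation}\label{eq:inverse}
m\,\dV=\frac{\nabla^2f}{f}-\frac{\nabla^2g}{g}+\frac{2(g-f)(2g+f)}{r^2fg}.
\end{equation}
\end{itemize}

A filled center thus disfavors only the single-channel approximation, which sets $f=0$ and forces $g\propto r$. Reference~\cite{Portraits} infers roundness from logarithmic density plots and gives no limit on $a(r)$. The largest deformation allowed by Eq.~(\ref{eq:axis}) is comparable to its 12\% error on $R_1$. A real test of the BO picture is to measure $a(r)$ and compare Eq.~(\ref{eq:inverse}) with the static energies.

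The BO state $h_{c0}$ has its $c\bar c$ pair in a pure ${}^3P_1$ wave (see S2). This is the assignment that Ref.~\cite{Portraits} reads from its portrait. Its density at the origin is then a $1/m^2$ effect of the same kind as that of $\chi_{c1}$.

\paragraph{Excitation energies---}
We now drop both the BO approximation and spin symmetry, and keep only Eq.~(\ref{eq:H}). Let $\Delta_0$ and $\Delta_2$ be the lowest $0^{+-}$ and $2^{+-}$ energies, and $\Delta'$ the second $1^{-+}$ energy, all measured from $\eta_{c1}$. Our main result, proved in S3, is the set of inequalities
\begin{gather}
(1+\bar a)\Delta_0+\left(2+\frac{\bar a}{5}\right)\Delta_2\le\frac{9}{mR_1^2},\label{eq:I}\\
\left[3R_0^2-(1+\bar a)R_1^2\right]\Delta'\le\frac9m+3R_0^2\Delta_0,\label{eq:II}\\
\left[2+\bar a-\frac{\langle ra\rangle^2}{R_1^2}\right]\Delta'+\left(6+\frac{3\bar a}{5}\right)\Delta_2\le\frac{32+4\langle a\rangle}{mR_1^2}.\label{eq:III}
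\end{gather}
Each becomes an equality for an explicit Hamiltonian of the form~(\ref{eq:H}). For a round portrait they reduce to
\begin{gather}
\Delta_0+2\Delta_2\le\frac{9}{mR_1^2},\qquad \Delta'+3\Delta_2\le\frac{16}{mR_1^2},\nonumber\\
\Delta'\le\frac{9/m+3R_0^2\Delta_0}{3R_0^2-R_1^2},\label{eq:round}
\end{gather}
the last provided that $3R_0^2>R_1^2$.

The starting point is the Thomas-Reiche-Kuhn sum rule, from which Bertlmann and Martin obtained $\langle r^2\rangle_{1S}\le3/[m(E_{1P}-E_{1S})]$ in potential models~\cite{Bertlmann}. Related sum rules give exact inequalities for heavy-light mesons~\cite{Bigi}. Equation~(\ref{eq:I}) extends the Bertlmann-Martin bound to a polarized state with dynamical gluons. Equations~(\ref{eq:II}) and (\ref{eq:III}) go further and bound a level with the \emph{same} quantum numbers. The first does so by combining two portraits. The second cancels the orbital current of the quarks, which a portrait does not measure, between two channels.

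For numerical values we take $R_1=0.582(71)$ fm and $R_0=0.588(84)$ fm~\cite{Portraits}, together with $\Delta_0\approx0.17$ GeV and $\Delta_2\approx0.18$ GeV at a similar pion mass~\cite{HadSpec}. The results are in Table~\ref{tab:bounds}. The lattice value $\Delta_0+2\Delta_2\approx0.53$ GeV obeys Eq.~(\ref{eq:I}) and reaches about three quarters of the bound. The BO gap of 0.3 GeV obeys Eqs.~(\ref{eq:II}) and (\ref{eq:III}), while 1.27 GeV violates both at the central values.

\begin{table}[t]
\caption{Upper bounds in GeV for $m=1.5$ GeV. The errors are propagated linearly from the two radii, taken as independent. Using $m=1.3$ GeV raises the entries by at most about 0.2 GeV.}
\label{tab:bounds}
\begin{ruledtabular}
\begin{tabular}{lccc}
Quantity & Eq. & $a=0$ & any $0\le a(r)\le1/2$\\ \hline
$\Delta_0+2\Delta_2$ & (\ref{eq:I}) & 0.69(17) & 0.69(17)\\
$\Delta'$ & (\ref{eq:II}) & 0.59(19) & 0.77(38)\\
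$\Delta'$ & (\ref{eq:III}) & 0.69(30) & 0.76(32)
\end{tabular}
\end{ruledtabular}
\end{table}

A round portrait with $\Delta'=1.27$ GeV would require both $R_1\le0.48$ fm and $R_0\le0.40$ fm. These lie $1.5\sigma$ and $2.3\sigma$ below the measured radii, and would make $h_{c0}$ smaller than $\eta_c$. The comparison combines two lattice calculations and omits discretization, finite-volume and relativistic corrections, so better radii are needed to make it decisive. The inequalities do not forbid a gluonic level at 1.2--1.4 GeV~\cite{Ma}. For the measured radii they require another $1^{-+}$ level below it.

Two further consequences bear on adiabaticity (see S3). First, the dipole excitations of the $c\bar c$ separation in a round $\eta_{c1}$ have the mean energy $3/(mR_1^2)=0.23(6)$ GeV. At the central values no more than about 5\% of their strength lies above 1.27 GeV. A gluonic mode at that energy is therefore fast compared with the quarks, as the BO approximation assumes. Second, for a given $h_{c0}$ portrait, every $0^{+-}$ excitation energy is at most that of the BO Hamiltonian with the same portrait. In this channel a failure of the BO approximation can only lower the levels.

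\paragraph{Summary---}
The portraits of $\eta_{c1}$ and $h_{c0}$ bound the exotic spectrum through three sharp inequalities that hold for any dynamics of the light fields. Present inputs put the first excited $1^{-+}$ state no more than about 0.6--0.8 GeV above $\eta_{c1}$. The coupled-channel BO picture predicts a filled $\eta_{c1}$ portrait with a prolate deformation below 16\%, whatever the detailed form of the potentials, so the observed shape is consistent with it. The quadrupole $a(r)$ and the ratio $R_0/R_1$ are the quantities that can test it, and both are contained in the four-point functions already computed.

\clearpage
\onecolumngrid
\section{Supplementary Materials}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\subsection{S1. Angular structure and values at the origin}

Let $\Psi_j$ be the orthonormal Cartesian components of a spin-one state, and let $\vec n=\vec r/r$. The matrix $\rho_{jk}(\vec r)=\langle\Psi_j|\delta^3(\hat{\vec r}-\vec r)|\Psi_k\rangle$ is a tensor under rotations and is even in $\vec r$. It is therefore a combination of $\delta_{jk}$ and $n_jn_k$, which we write as
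\begin{equation}\label{s:rho}
\rho_{jk}=\rho\left[(1+a)\,n_jn_k+\left(1-\frac a2\right)(\delta_{jk}-n_jn_k)\right].
\end{equation}
Its $zz$ element is Eq.~(\ref{eq:portrait}). The angular averages of $P_2\cos^2\theta$ and $P_2\sin^2\theta\cos^2\phi$ are $2/15$ and $-1/15$, so the second moments of the portrait are
\begin{equation}\label{s:moments}
\overline{z^2}=\frac{R_1^2}{3}\left(1+\frac{2\bar a}5\right),\qquad \overline{x^2}=\frac{R_1^2}{3}\left(1-\frac{\bar a}5\right).
\end{equation}

With spin symmetry, $\eta_{c1}$ is $\Psi_j=\epsilon_{jkl}\Phi_k\chi_l/\sqrt2$. Here $\chi_l$ are the triplet spin states, and the vector $\Phi_k$ describes the orbital motion and the light fields. By the argument above, the density matrix of $\Phi$ is $\sigma_{jk}=f^2n_jn_k+g^2(\delta_{jk}-n_jn_k)$ with non-negative functions $f^2$ and $g^2$. As in a diatomic molecule, the orbital motion carries no angular momentum about $\vec n$. So in the longitudinal component of $\Phi$ the light fields carry 0 about the axis, and in the two transverse components they carry $\pm1$. Summing over spins gives $\rho_{jk}=\frac12(\delta_{jk}\,\mathrm{tr}\,\sigma-\sigma_{jk})$. Comparison with Eq.~(\ref{s:rho}) yields $\rho(1+a)=g^2$ and $\rho(1-a/2)=(f^2+g^2)/2$, which is Eq.~(\ref{eq:fg}).

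For the $1P$ states, let $\psi(\vec r)$ be the Pauli wave function of the color-singlet pair. The Foldy-Wouthuysen transformation~\cite{FW} gives each particle an upper component $1-\vec p^{\,2}/8m^2$ and a lower component $\vec\sigma\cdot\vec p/2m$ acting on $\psi$. The correlation of the two Dirac densities is then
\begin{equation}
C_H=\psi^\dagger\psi+\frac{\mathrm{Re}\,\psi^\dagger\nabla^2\psi}{2m^2}+\frac1{4m^2}\sum_{i=1,2}|\vec\sigma_i\cdot\nabla\psi|^2
\end{equation}
to order $1/m^2$. Near the origin $\psi=r_k\xi_k+\mathcal O(r^2)$, where the spinors $\xi_k$ satisfy $\xi_k^\dagger\xi_k=3|R'(0)|^2/4\pi$. For a potential no more singular than $1/r$, $\nabla^2\psi$ is bounded, so the first two terms vanish at $r=0$. In the last term we use $\sigma_j\sigma_k=\delta_{jk}+i\epsilon_{jkl}\sigma_l$ and $(L_l)_{jk}=-i\epsilon_{ljk}$, which give $|\vec\sigma_i\cdot\nabla\psi|^2=\xi^\dagger(1-\vec\sigma_i\cdot\vec L)\xi$. With $\vec\sigma_1+\vec\sigma_2=2\vec S$ we obtain the first term of Eq.~(\ref{eq:origin}). The values of $\langle\vec L\cdot\vec S\rangle$ are $-2,-1,0,1$ for $\chi_{c0},\chi_{c1},h_c,\chi_{c2}$. The octet component is reached by a spin-independent chromoelectric dipole transition, so it contributes equally to all four.

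\subsection{S2. The Born-Oppenheimer portraits: A complete derivation}

We use variational and Wronskian arguments of the kind familiar from single-channel problems~\cite{Grosse}. The BO Hamiltonian acts on a vector wave function as $-\nabla^2/m+V_\Pi+\dV\,\vec n\,\vec n^{\,T}$~\cite{Oncala}. In the multiplet of $\eta_{c1}$ the wave function with polarization $\vec e$ is $g\,\vec e+(f-g)\,\vec n(\vec n\cdot\vec e)$. The lowest state minimizes
\begin{equation}\label{s:form}
\mathcal E[f,g]=\int_0^\infty r^2dr\left[f'^2+2g'^2+\frac{4(f-g)^2}{r^2}+mV_\Sigma f^2+2mV_\Pi g^2\right]
\end{equation}
at fixed $\int r^2(f^2+2g^2)dr=1$. The minimum $mE$ is attained because the potentials confine, and the minimizer solves Eq.~(\ref{eq:BO}).

\emph{Positivity.} The replacement $(f,g)\to(|f|,|g|)$ preserves the norm, and it lowers $\mathcal E$ unless $fg\ge0$. We can thus take $f,g\ge0$. Suppose that $f(r_0)=0$ with $r_0>0$. Then $f'(r_0)=0$ and $f''(r_0)\ge0$, whereas Eq.~(\ref{eq:BO}) gives $f''(r_0)=-4g(r_0)/r_0^2$. Hence $g(r_0)=0$, so that $g'(r_0)=0$ as well, and the solution vanishes identically. A zero of $g$ is excluded in the same way. Therefore $f,g>0$ for $r>0$. Every real minimizer then has a fixed sign, so the lowest state is unique.

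\emph{Sign of the deformation.} The difference $u=g-f$ obeys
\begin{equation}\label{s:u}
Au=m\,\dV f,\qquad A=-\nabla^2+\frac6{r^2}+m(V_\Pi-E).
\end{equation}
For any function $\varphi$, the trial pair $(0,\varphi)$ in Eq.~(\ref{s:form}) gives $\int r^2[\varphi'^2+2\varphi^2/r^2+m(V_\Pi-E)\varphi^2]dr\ge0$. Thus $(\varphi,A\varphi)\ge4\int\varphi^2dr$. Testing Eq.~(\ref{s:u}) with $\varphi=\max(-u,0)$ gives
\begin{equation}
-(\varphi,A\varphi)=m\int r^2\dV f\varphi\,dr\ge0 ,
\end{equation}
so $\varphi=0$ and $u\ge0$. If $u$ vanished at some $r_0>0$, the strong maximum principle would give $u\equiv0$, and then $\dV\equiv0$. Hence $q=f/g$ satisfies $0<q<1$, and
\begin{equation}\label{s:aq}
a=\frac{1-q^2}{2+q^2}
\end{equation}
lies strictly between 0 and $1/2$. Equation~(\ref{eq:axis}) follows from Eq.~(\ref{s:moments}).

To see that both ends are approached, take $V_\Pi\propto r^4$ and a constant $\dV=t$. As $t\to0$ the state tends to the $S$ wave $f=g$, and $\bar a\to0$. As $t\to\infty$, $E$ stays below the energy of a fixed trial pair $(0,\varphi)$. This bounds $t\int r^2f^2dr$, $\langle r^4\rangle$ and the kinetic energy. By the Cauchy-Schwarz inequality $\int r^4f^2dr\to0$, while the uncertainty relation keeps $R_1$ away from zero. Thus $\bar a\to1/2$.

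\emph{The origin.} The centrifugal terms cancel in the positive combination $s=(f+2g)/3$, which obeys
\begin{equation}
\nabla^2s=m(U-E)s,\qquad U=\frac{V_\Sigma f+2V_\Pi g}{f+2g}.
\end{equation}
Since $U$ lies between $V_\Pi$ and $V_\Sigma$, it is $\mathcal O(1/r)$. For such a potential, a nonzero solution either tends to a nonzero constant at the origin or diverges like $1/r$. Finite kinetic energy excludes the second case, so $0<s(0)<\infty$. As $f<s$, the source in Eq.~(\ref{s:u}) is bounded near the origin. The homogeneous solutions behave as $r^2$ and $r^{-3}$, and the latter is excluded. Variation of parameters then gives $u=\mathcal O(r^2|\ln r|)$. Hence $f(0)=g(0)=s(0)$, which proves $\rho(0)>0$ and $a(0)=0$.

\emph{Monotonicity.} Define $W=r^2(f'g-fg')=r^2g^2q'$. Equation~(\ref{eq:BO}) gives
\begin{equation}\label{s:W}
W'=g^2G,\qquad G=mr^2\dV\,q-2(1-q)(2+q).
\end{equation}
By Hardy's inequality $W'$ is integrable, so $W$ has limits at 0 and $\infty$. Both limits vanish, because finite norm and kinetic energy make $W$ integrable at infinity and $W/r$ integrable at 0.

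Let $r^2\dV$ be nondecreasing, and suppose that $q'>0$ somewhere. On a maximal interval with $q'>0$, $W$ is positive and tends to zero at both ends. So $G$ must be positive at some point and negative at a later one. But $G$ increases on this interval, by Eq.~(\ref{s:W}). This contradiction shows that $q'\le0$, and Eq.~(\ref{s:aq}) gives $a'\ge0$.

\emph{The state $h_{c0}$.} Its vector wave function is $h(r)\,\vec n\times\vec\chi$~\cite{Berwein,Oncala}, in which the orbital $P$ wave and the quark spin are coupled to ${}^3P_1$. Thus $C_{h_{c0}}\propto h^2$, where $h>0$ solves
\begin{equation}
\nabla^2h=\left[\frac2{r^2}+m(V_\Pi-E-\Delta_0)\right]h .
\end{equation}
The Wronskian $\widetilde W=r^2(h'g-hg')$ vanishes at both ends for the same reasons as $W$, and $\widetilde W'=gh\,(2q-m\Delta_0r^2)$. The integral of $\widetilde W'$ is zero, which requires $\Delta_0>0$. Since $q'\le0$, the factor $2q-m\Delta_0r^2$ changes sign exactly once, from positive to negative. Therefore $\widetilde W>0$, and $h/g$ is strictly increasing. So is $h^2/\rho=(h/g)^2(1+a)$. The normalized densities $C_{h_{c0}}$ and $\rho$ then cross exactly once, with $C_{h_{c0}}$ the larger one outside. This implies $R_0>R_1$.

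\subsection{S3. The mass inequalities}

Following Feynman~\cite{Feynman}, we build trial states by multiplying an eigenstate by functions of the coordinates. Let $\vec v=i[\Ham,\vec r\,]$. Equation~(\ref{eq:H}) implies, for any real function $F(\vec r)$,
\begin{equation}\label{s:comm}
[\Ham,F]=-\frac i2\{\partial_bF,v_b\},\qquad [F,v_b]=\frac{2i}{m}\partial_bF .
\end{equation}
Let $\Psi_k$ be the components of $\eta_{c1}$, with energy $E_1$. For a real vector field $\vec F$ put $T=F_k\Psi_k$ and $Q=\langle T|\Ham-E_1|T\rangle=\langle\Psi_j|F_j[\Ham,F_k]|\Psi_k\rangle$. We split the operator product into a commutator and an anticommutator, and use Eq.~(\ref{s:comm}) to find
\begin{equation}
F_j[\Ham,F_k]=\frac1m\,\partial_bF_j\,\partial_bF_k-\frac i2\{F_j\partial_bF_k,v_b\}.
\end{equation}
The second term contributes $\int d^3r\,F_j\partial_bF_k\,J^b_{jk}$, with the current $J^b_{jk}=-\frac i2\langle\Psi_j|\{\delta^3(\hat{\vec r}-\vec r),v_b\}|\Psi_k\rangle$. The part of $J^b_{jk}$ symmetric in $jk$ gives $\frac12\langle\Psi_j|[\Ham,F_jF_k]|\Psi_k\rangle$, which vanishes because the $\Psi_k$ are degenerate. Rotations and parity allow a single structure for the antisymmetric part, which we write as $w(r)(n_j\delta_{kb}-n_k\delta_{jb})/(2mr)$. The function $w$ is real, and it is not determined by the portrait. We arrive at the exact identity
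\begin{equation}\label{s:master}
mQ=\int d^3r\left\{\partial_bF_j\,\partial_bF_k\,\rho_{jk}+\frac{w}{2r}\,\Gamma\right\},\qquad
\Gamma=(\vec n\cdot\vec F)(\nabla\cdot\vec F)-\vec n\cdot(\vec F\cdot\nabla)\vec F .
\end{equation}

We apply it to three fields. Since $\vec r$ is odd under $P$ and $C$, the quantum numbers of $T$ are as listed below, where $\bar w=\int d^3r\,w$.
\begin{equation}\label{s:table}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c|c}
 & \vec F & J^{PC} & \Gamma/r & mQ & \|T\|^2\\ \hline
T_0 & \vec r & 0^{+-} & 2 & 3+\bar w & (1+\bar a)R_1^2\\
T_2 & (y,x,0) & 2^{+-} & -\sin^2\theta & 2-\bar w/3 & (2+\bar a/5)R_1^2/3\\
T_1 & 3z\vec n-r\vec e_z & 1^{-+} & 12\cos^2\theta+3\sin^2\theta & 14+4\langle a\rangle+3\bar w & (2+\bar a)R_1^2
\end{array}
\end{equation}
The norms are $\int d^3r\,F_jF_k\rho_{jk}$ with $\rho_{jk}$ from Eq.~(\ref{s:rho}). In the first two rows the gradient term is $\int\mathrm{tr}\,\rho_{jk}=3$ and $\int(\rho_{xx}+\rho_{yy})=2$, respectively.

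In the third row the spherical components are $F_r=2r\cos\theta$ and $F_\theta=r\sin\theta$. Each Cartesian component is $r$ times an $l=2$ harmonic, and $\vec F^2/r^2$ averages to 2 over angles. Thus $\partial_bF_k\partial_bF_k$ averages to $(1+6)\times2=14$. Also $\sum_b(\vec n\cdot\partial_b\vec F)^2=4\cos^2\theta+9\sin^2\theta$ averages to $22/3$. The gradient term is therefore $\langle14(1-a/2)+11a\rangle=14+4\langle a\rangle$. The entry for $\Gamma$ follows from $\nabla\cdot\vec F=8\cos\theta$ and $\vec n\cdot(\vec F\cdot\nabla)\vec F=r(4\cos^2\theta-3\sin^2\theta)$. The state $T_1$ is polarized along $z$, and its overlap with the ground state is $\langle\Psi_z|T_1\rangle=\int d^3r\,F_k\rho_{zk}=\langle ra\rangle$.

\emph{Proof of Eqs.~(\ref{eq:I}) and (\ref{eq:III}).} The spectral theorem in the three channels gives
\begin{equation}
Q_0\ge\Delta_0\|T_0\|^2,\qquad Q_2\ge\Delta_2\|T_2\|^2,\qquad Q_1\ge\Delta'\left(\|T_1\|^2-\langle ra\rangle^2\right).
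\end{equation}
The unknown $\bar w$ cancels in the combinations $m(Q_0+3Q_2)=9$ and $m(Q_1+9Q_2)=32+4\langle a\rangle$. Inserting the norms gives the two inequalities.

If $0\le a\le1/2$, then $\langle ra\rangle^2\le\langle r^2a^2\rangle\le\bar aR_1^2/2$. For $\Delta_2\ge0$, Eq.~(\ref{eq:III}) then implies $\Delta'+3\Delta_2\le17/(mR_1^2)$, which is the form used in the last column of Table~\ref{tab:bounds}.

\emph{Proof of Eq.~(\ref{eq:II}).} Let $\Psi_0$ be the state $h_{c0}$, with energy $E_0=E_1+\Delta_0$. For real $F$, Eq.~(\ref{s:comm}) gives
\begin{equation}\label{s:scalar}
\langle F\Psi_0|\Ham-E_0|F\Psi_0\rangle=\frac12\langle\Psi_0|[F,[\Ham,F]]|\Psi_0\rangle=\frac1m\int d^3r\,C_{h_{c0}}|\nabla F|^2 .
\end{equation}
The state $T=z\Psi_0$ has $J^{PC}=1^{-+}$ and $\|T\|^2=R_0^2/3$. By rotational invariance its overlap with $\eta_{c1}$ is $d=\langle\Psi_z|z|\Psi_0\rangle=\frac13\langle T_0|\Psi_0\rangle$. The Cauchy-Schwarz inequality and Eq.~(\ref{s:table}) then give $|d|^2\le(1+\bar a)R_1^2/9$. Since $\Delta'\ge0$,
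\begin{equation}
\frac1m+\frac{\Delta_0R_0^2}{3}=\langle T|\Ham-E_1|T\rangle\ge\Delta'\left(\frac{R_0^2}3-|d|^2\right)\ge\frac{\Delta'}9\left[3R_0^2-(1+\bar a)R_1^2\right],
\end{equation}
which is Eq.~(\ref{eq:II}).

\emph{Sharpness.} Let $\vec K$ be the spin of an internal $1^{-+}$ triplet, and consider
\begin{equation}
\Ham_\kappa=-\frac{\nabla^2}{m}+\frac{m\omega^2r^2}{4}+\kappa\,\frac{3/4+\vec L\cdot\vec K}{mr^2},
\end{equation}
which has the form~(\ref{eq:H}). In a channel with definite $L$ and $J$, define $\nu\ge0$ by $\nu(\nu+1)=L(L+1)+\kappa(3/4+\vec L\cdot\vec K)$. The levels are $\omega(2n+\nu+3/2)$ with $n=0,1,\ldots$, and the lowest has mean square radius $(2\nu+3)/(m\omega)$. In both cases below the lowest $1^{-+}$ state has $L=0$, so $a=0$.
\begin{itemize}
\item For $\kappa=0$ one has $\Delta_0=\Delta_2=\omega$, $\Delta'=2\omega$, $R_1^2=3/(m\omega)$ and $R_0^2=5/(m\omega)$. Equations~(\ref{eq:I}) and (\ref{eq:II}) are equalities.
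\item For $\kappa=1$ the channel $(L,J)=(0,1)$ has $\nu=1/2$, while $(1,2)$ and $(2,1)$ have $\nu=3/2$. Thus $\Delta_2=\Delta'=\omega$ and $R_1^2=4/(m\omega)$, and Eq.~(\ref{eq:III}) is an equality.
\end{itemize}

\emph{Adiabaticity.} For $\vec F=z\vec e_z$ one has $\Gamma=0$ and $Q=1/m$. The state $z\Psi_z$ has only $0^{+-}$ and $2^{+-}$ components, and its mean excitation energy is $\bar\omega=1/(m\overline{z^2})$. This equals $3/(mR_1^2)$ for a round portrait. With $\Delta_{\min}=\min(\Delta_0,\Delta_2)$, the fraction of its norm above an excitation energy $\Omega>\Delta_{\min}$ is at most $(\bar\omega-\Delta_{\min})/(\Omega-\Delta_{\min})$, by Markov's inequality. The central values give $0.06/1.10\approx5\%$ for $\Omega=1.27$ GeV.

Finally, let $\lambda_n$ be the min-max values of $\int C_{h_{c0}}F'^2d^3r\big/\!\int C_{h_{c0}}F^2d^3r$ over radial functions $F$, with $\lambda_0=0$. By Eq.~(\ref{s:scalar}), the $n$th excited $0^{+-}$ level lies at most $\lambda_n/m$ above $h_{c0}$. The same identity holds for a BO Hamiltonian with this portrait. There the functions $Fh$ span the whole $0^{+-}$ channel, so its excitation energies are exactly $\lambda_n/m$.

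\end{document}
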